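\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CE}{\mathcal E}
\newcommand{\CB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bp}{{\bf p}}
\newcommand{\epf}{\hfill$\square$\par\medskip}

\title{Approximating almost periodic Toda lattices\\ by finite-gap ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every almost periodic configuration of particles of the Toda lattice is a limit, uniform on the whole lattice, of finite-gap configurations. No condition is imposed on the number or the arithmetic of the frequencies. If the spectrum of the Lax matrix is lacunary, then the velocities are approximated as well, and the matrix is a norm limit of finite-gap Jacobi matrices.
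\end{abstract}

\section{Introduction}

Consider a Jacobi matrix
$$
(J\psi)_n=a_n\psi_{n+1}+b_n\psi_n+a_{n-1}\psi_{n-1},\qquad n\in\Z .
$$
We call it \emph{almost periodic} if $a_n$, $b_n$ are real Bohr almost periodic sequences and $\inf a_n>0$. It is the Lax matrix of the Toda lattice
$$
\ddot q_n=e^{q_{n-1}-q_n}-e^{q_n-q_{n+1}},\qquad a_n^2=e^{q_n-q_{n+1}},\quad b_n=-\dot q_n .
$$

We will use the following description of the finite-gap matrices. Let $E$ be a union of disjoint compact intervals $E_1,\dots,E_r$. For $N\in\R^r$ let $\nu_N$ be the signed measure on $E$ with charges $\nu_N(E_i)=N_i$ whose logarithmic potential is constant on every $E_i$. Put $|N|=N_1+\dots+N_r$ and
$$
\CE(N)=\iint\log\frac1{|x-y|}\,d\nu_N(x)\,d\nu_N(y),\qquad \fm(N)=\int x\,d\nu_N(x).
$$
These are a quadratic and a linear form in $N$. For $\varphi\in\R^r$ define
\begin{equation}\label{theta}
T_n(t)=\sum_{N\in\Z^r,\ |N|=n}e^{-\CE(N)+\varphi\cdot N+t\,\fm(N)},\qquad q_n'(t)=\log\frac{T_{n-1}(t)}{T_n(t)} .
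\end{equation}
For $|N|=0$ the Cauchy transform of $\nu_N$ defines a holomorphic differential on the hyperelliptic curve branched at the endpoints of $E$, and $-2\CE$ is the period matrix. So \eqref{theta} is Krichever's theta-functional solution of the Toda lattice \cite{Kr}, \cite{Te}, written as a sum over fillings of the bands as in \cite{BDE}. Its Lax matrix $J'$ at $t=0$, with the entries
\begin{equation}\label{ab}
a_n'^{\,2}=\frac{T_{n+1}T_{n-1}}{T_n^2},\qquad b_n'=\frac{d}{dt}\log\frac{T_n}{T_{n-1}},
\end{equation}
is a \emph{finite-gap} Jacobi matrix. It is quasi-periodic and has purely absolutely continuous spectrum $E$.

Which almost periodic data are uniform limits of finite-gap ones? The question is as old as the finite-gap theory \cite{DMN}. For the Schr\"odinger operator, periodic potentials were treated in \cite{MO}, and some classes of infinite-gap potentials in \cite{L1}, \cite{L2}. Reflectionless Jacobi matrices with homogeneous spectrum were described in \cite{SY}. In all these cases the shift is already a linear motion on an infinite-dimensional Jacobian. Arbitrary reflectionless matrices were approximated in \cite{PR}, but in the topology of entrywise convergence. Our condition involves only the geometry of the spectrum.

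Let $G\geq2$. We say that a compact set $\Sigma\subset\R$ of diameter $D$ is \emph{$(G,\delta)$-clustered} if it lies in the closed $\delta D$-neighborhood of finitely many of its points whose mutual distances are at least $D/G$.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Let $J$ be an almost periodic Jacobi matrix whose spectrum has diameter $D$ and is $(G,\delta)$-clustered, where $\delta\leq(\varepsilon/G)^{C_0}$ and $0<\varepsilon\leq1/2$. Then there is a finite-gap matrix $J'$ such that
$$
\sup_{n\in\Z}\left|\log\frac{a_n'}{a_n}\right|\leq\varepsilon,\qquad \sup_{n\in\Z}|b_n'-b_n|\leq\varepsilon D .
$$
If $q_n$ is the sum of a linear function and an almost periodic sequence, then one can also achieve $\sup_n|q_n'(0)-q_n|\leq\varepsilon$.
\end{theorem}

The constants do not depend on the frequencies of $J$, on its modulus of almost periodicity, or on $\inf a_n$. For the positions of the particles this answers the above question completely.

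\begin{cor}\label{pos}
Let $q_n$ be the sum of a linear function and an arbitrary real almost periodic sequence. For every $\varepsilon>0$ there is a finite-gap solution \eqref{theta} with
$$
|q_n'(0)-q_n|\leq\varepsilon\qquad\text{for all }n\in\Z .
$$
Similarly, for every almost periodic sequence $a_n$ with $\inf a_n>0$ and every $0<\varepsilon\leq1/2$ there is a finite-gap matrix with $\sup|\log(a_n'/a_n)|\leq\varepsilon$ and $\sup|b_n'|\leq\varepsilon^{-C}\sup a_n$. Here $C$ is an absolute constant.
\end{cor}

Call a compact set \emph{lacunary} if for every $k$ it is $(G,G^{-k})$-clustered for some $G\geq2$. Such a set has zero length, so it is not homogeneous.

\begin{cor}\label{lac}
Every almost periodic Jacobi matrix with lacunary spectrum is a limit of finite-gap matrices in the operator norm.
\end{cor}

\begin{remark}
We do not prove that an arbitrary almost periodic Jacobi matrix is a norm limit of finite-gap ones: in Corollary \ref{pos} the velocities are chosen by the construction. By Corollary \ref{lac} the general statement would follow from the density of matrices with lacunary spectrum. A related question about spectra of zero length is discussed in \cite{AD}.
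\end{remark}

The proof treats a narrow band as a train of solitons, a point of view familiar from \cite{Ve}. In a finite-gap matrix the phases of the solitons of a train form an arithmetic progression. For $J$ they differ from a progression by an almost periodic term, which may be large. We split every train into $K$ trains, along each of which this term varies slowly. The slow variation is then produced by additional bands placed next to the edge of each narrow band.

\section{Proofs}

After an affine change of the spectral parameter we may assume that $D=1$ and $\sigma(J)\subset[0,1]$. Let $\lambda_1,\dots,\lambda_g$ be the centers of the clusters, $g\leq G+1$. Put
$$
I_j=[\lambda_j-\delta,\lambda_j+\delta],\qquad c_{ij}=2\log|\lambda_i-\lambda_j|\quad(i\neq j),\qquad c_{jj}=0,\qquad w=\delta^{1/4}.
$$
The letter $C$ denotes absolute constants that may change from place to place. We take $C_0$ large compared with all of them, so that $G^Cw$ is small. By $\|\cdot\|$ we denote the $\ell^1$-norm of a vector, and $\Delta_jF(N)=F(N+e_j)-F(N)$.

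Let us first collect some formulae for a measure $\mu$ on $[0,1]$ with orthonormal polynomials $p_k$ and Jacobi parameters $a_n\leq1/2$, $b_n$. Put
$$
\tau_n=\frac1{n!}\int\prod_{k<l}(x_k-x_l)^2\,d\mu(x_1)\dots d\mu(x_n),\qquad \ell_n=\log\frac{\tau_{n+1}}{\tau_n},
$$
and let $\E_n$ be the expectation with respect to the corresponding probability measure on $n$ points. Write $X_f=\sum f(x_k)$. It is classical that
\begin{equation}\label{class}
\ell_n-\ell_{n-1}=2\log a_n,\qquad \E_nX_f=\sum_{k<n}\int fp_k^2\,d\mu,\qquad \E_n\prod_k|z-x_k|^2=e^{\ell_n}\sum_{k\leq n}|p_k(z)|^2 .
\end{equation}
The variance of $X_f$ equals $\frac12\iint(f(x)-f(y))^2\big(\sum_{k<n}p_k(x)p_k(y)\big)^2d\mu\,d\mu$. By the Christoffel--Darboux formula it is at most $a_n^2\,{\rm Lip}(f)^2$, where the Lipschitz constant is taken on the support of $\mu$. Applying this to the measures $e^{sf}\mu$ we obtain
\begin{equation}\label{var}
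{\rm Var}\,X_f\leq\tfrac14{\rm Lip}(f)^2,\qquad 0\leq\log\E_ne^{X_f-\E_nX_f}\leq\tfrac18{\rm Lip}(f)^2 .
\end{equation}

Let $\mu_+$ be the spectral measure of the restriction of $J$ to $n\geq1$. This restriction has essential spectrum $\sigma(J)$ and at most one eigenvalue in every gap. So $\mu_+$ has only finitely many atoms $e$ outside $\bigcup I_j$. Let $\mu$ be the restriction of $\prod_e(x-e)^2\mu_+$ to $\bigcup I_j$. In the ensemble of $\mu_+$ all the atoms $e$ are occupied with probability tending to $1$, and on this event the other points form the ensemble of $\mu$. By \eqref{class} and \eqref{var} with $f(x)=x$, the Jacobi parameters of $\mu$ are therefore asymptotic to those of a shift of $J$. From now on we work with $\mu$.

Let $N_j$ be the number of points in $I_j$. For $|N|=n$ denote by $P(N)$ the probability of the filling $N=(N_1,\dots,N_g)$, and put
$$
W(N)=\tau_nP(N),\qquad \bar N(n)=\E_nN .
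$$
The increments $\bar N_j(n+1)-\bar N_j(n)$ are nonnegative and add up to $1$. From \eqref{var} we get
\begin{equation}\label{gauss}
P(N)\leq\exp\left(-G^{-C}\|N-\bar N(n)\|^2\right),\qquad \E_n\|N-\bar N(n)\|^2\leq G^C .
\end{equation}

\begin{lemma}\label{add}
With $\eta=CG^2\delta$ one has
$$
|\Delta_i\Delta_j\log W-c_{ij}|\leq\eta\quad(i\neq j),\qquad \Delta_j^2\log W\leq2\log\delta+\eta .
$$
\end{lemma}

{\it Proof.} For a configuration $Y$ of points outside $I_j$ let $h_m(Y)$ be the minimum of $\int_{I_j}p(x)^2\prod_{y\in Y}(x-y)^2d\mu(x)$ over monic polynomials $p$ of degree $m$. Clearly $h_{m+1}\leq\delta^2h_m$. Let $\E_N$ be the expectation conditioned on the filling $N$. Integrating out the points in $I_j$ we find
$$
\frac{W(N+e_j)}{W(N)}=\E_N\,h_{N_j}=\left(\E_{N+e_j}\,h_{N_j}^{-1}\right)^{-1}.
$$
By Jensen's inequality $\Delta_j\log W(N)$ lies between $\E_N\log h_{N_j}$ and $\E_{N+e_j}\log h_{N_j}$. So it suffices to prove that for all $i$ and $m$
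\begin{equation}\label{hm}
\E_{N+e_i}\log h_m-\E_N\log h_m=c_{ij}+O(G^2\delta).
\end{equation}

Let $x_1<\dots<x_n$ have the filling $N$ and $x_1'<\dots<x_{n+1}'$ the filling $N+e_i$. The squared Vandermonde determinant, extended by zero to non-increasing tuples, is log-supermodular. Given $x'_{n+1}$, the density of $(x_1',\dots,x_n')$ contains the additional decreasing factor $\prod(x_{n+1}'-x_k')_+^2$. Moreover, the interval containing $x_k'$ coincides with that of $x_k$ or lies to its left. By the Holley--Preston inequality \cite{KR}, the tuple $(x_1',\dots,x_n')$ is stochastically smaller than $(x_1,\dots,x_n)$. In the same way $(x_2',\dots,x_{n+1}')$ is stochastically larger.

Thus the counting functions $F(t)=\#\{x_k\leq t\}$ and $F'(t)=\#\{x'_k\leq t\}$ can be coupled so that $F'\geq F$, and then $\E|F'(t)-F(t)|\leq1$. Outside $\bigcup I_l$ the difference $F'-F$ is the indicator of $t>\lambda_i$. Integrate $2\log|x-t|$ by parts over each $I_l$ with $l\neq j$. It follows that the logarithms of the two weights defining $h_m$ differ on $I_j$ by
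$$
c_{ij}+O\Big(G\int_{\bigcup I_l}(1+|F'-F|)\,dt\Big).
$$
The same is then true of $\log h_m$. Taking the expectation gives \eqref{hm}. \epf

\begin{lemma}\label{clock}
The functions $u_j(n)=\sum_ic_{ij}\bar N_i(n)-\ell_n$ satisfy
$$
u_j(n')-u_j(n)\geq G^{-C}(n'-n)-G^C\qquad\text{for }n'\geq n .
$$
\end{lemma}

{\it Proof.} Take $z=\lambda_j+\sqrt{-1}\,\kappa$ with a small $\kappa>0$, and put $\Pi_n=\sum_{k\leq n}|p_k(z)|^2$. The Christoffel--Darboux formula gives $4\kappa\Pi_n\leq\Pi_{n+1}-\Pi_{n-1}$. Hence $\log(\Pi_{n'}/\Pi_n)\geq\kappa(n'-n-1)$. On the other hand, by \eqref{class} and \eqref{var},
$$
\log\Pi_n=\E_nX_f-\ell_n+O(\kappa^{-2}),\qquad f(x)=2\log|z-x| .
$$
On every $I_i$, including $I_j$, we have $f\leq c_{ij}+C(G^2\kappa^2+G\delta)$. The measure $\sum_{n\leq k<n'}p_k^2\,d\mu$ gives $I_i$ the mass $\bar N_i(n')-\bar N_i(n)$. It remains to take for $\kappa$ a small multiple of $G^{-2}$. \epf

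Put $Z_j(N)=\Delta_j\log W(N)-\sum_ic_{ij}N_i$. By Lemma \ref{add} this function decreases in $N_j$ and is $\eta$-Lipschitz in the other variables. We say that $n$ is a \emph{passage time} of the pair $(j,m)$ if
$$
\bar N_j(n)\leq m-\tfrac13,\qquad \bar N_j(n+1)\geq m-\tfrac23 .
$$

\begin{lemma}\label{pass}
Let $n$ be a passage time of $(j,m)$. If $N_j=m-1$ and $\|N-\bar N(n)\|\leq2g$, then $|Z_j(N)+u_j(n)|\leq G^C$. Any two passage times of $(j,m)$ differ by at most $G^C$.
\end{lemma}

{\it Proof.} By \eqref{gauss}, for $n$ points the event $N_j\leq m-1$ has probability at least $G^{-C}$. So there is a filling $N'$ with $|N'|=n$, $N_j'\leq m-1$, $\|N'-\bar N(n)\|\leq G^C$ and $P(N')\geq\exp(-G^C)$. For this filling $\Delta_j\log W(N')\leq\ell_n+G^C$, whence $Z_j(N)\leq-u_j(n)+G^C$. Similarly there is a filling $N''$ of $n+1$ points with $N_j''\geq m$ and the same bounds. Then $\Delta_j\log W(N''-e_j)\geq\ell_n-G^C$, which gives the opposite inequality.

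For two passage times $n<n'$ it follows that $u_j(n')-u_j(n)\leq G^C+\eta(n'-n)$. Now apply Lemma \ref{clock}. \epf

We now pass to the whole lattice. The increments of $\bar N_j$ are asymptotic to the diagonal entries of the spectral projection of $J$ on $I_j$. These entries form a nonzero nonnegative almost periodic sequence. So the passage times of $(j,m)$ and $(j,m+1)$ stay at a bounded distance. The increments of $u_j$ are bounded, because $\inf a_n>0$. Hence Lemmas \ref{add} and \ref{pass} show that for every $R$ the function $\log P$ is bounded on the sets $\|N-\bar N(n)\|\leq R$, uniformly for large $n$.

Choose $n_k\to\infty$ along which the shifted Jacobi parameters of $\mu$ converge to those of $J$. Translate $N$ by integer vectors with sum $n_k$ that stay at a bounded distance from $\bar N(n_k)$, and pass to a subsequence. In the limit we get a positive function $P$ on $\Z^g$ which is a probability distribution on every hyperplane $|N|=n$, $n\in\Z$. Its means $\bar N(n)$ satisfy
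\begin{equation}\label{bn}
b_n=\sum_j\lambda_j\left(\bar N_j(n)-\bar N_j(n-1)\right)+O(\delta).
\end{equation}
With $\ell_n=\log(\tau_{n+1}/\tau_n)=-q_{n+1}$ and $W(N)=\tau_{|N|}P(N)$, the bounds \eqref{gauss}, Lemmas \ref{add} and \ref{clock}, and the uniform local bound on $\log P$ all persist.

Next we replace $\ell_n$ by the sum of a linear function and a trigonometric polynomial, changing its increments by at most $\delta$. If $q_n$ is linear plus almost periodic, we do this so that $\ell_n$ itself changes by at most $\delta$. We keep $P$ and redefine $\tau_n$, $W$, $Z_j$, $u_j$ accordingly. This affects only the constants in Lemmas \ref{add} and \ref{clock}. Lemma \ref{pass} holds as well, since its proof used only these lemmas and \eqref{gauss}.

Put $N_j^0(n)=\lfloor\bar N_j(n)+\frac12\rfloor$, and let $t_j(m)$ be the first $n$ with $N_j^0(n)\geq m$. Then $t_j(m)-1$ is a passage time. We regard the pair $(j,m)$ as a soliton, with the \emph{phase}
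$$
y_j(m)=Z_j\left(N^0(t_j(m)-1)\right).
$$
Write $\Delta t=t_j(m+1)-t_j(m)$. Lemma \ref{add} bounds $y_j(m+1)-y_j(m)$ from above by $2\log\delta+\eta(\Delta t+g+1)$. Lemmas \ref{clock} and \ref{pass} bound it by $G^C-G^{-C}\Delta t$. A convex combination of these bounds, with a weight $G^{-C}$ on the second one, gives
\begin{equation}\label{hop}
y_j(m+1)-y_j(m)\leq\log\delta-G^{-C}\left(t_j(m+1)-t_j(m)\right).
\end{equation}

Fix $n$ and write $N^0=N^0(n)$. To go from $N^0$ to $N$ one adds the solitons $(j,m)$ with $N_j^0<m\leq N_j$ and removes those with $N_j<m\leq N_j^0$. The former have $t_j(m)>n$ and the latter have $t_j(m)\leq n$. Let $\mathcal T(N)$ be the set of all these solitons. In sums the sign $+$ will refer to added solitons and the sign $-$ to removed ones. Put
$$
X(N)=\|N-N^0\|^2+\sum_{\mathcal T(N)}|t_j(m)-n|,\qquad c(N)=\sum_{i<j}c_{ij}N_iN_j .
$$

\begin{lemma}\label{local}
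One has
\begin{equation}\label{loc}
\log\frac{W(N)}{W(N^0)}=\sum_{\mathcal T(N)}\pm y_j(m)+c(N)-c(N^0)+O\left(G^C\delta X(N)\right).
\end{equation}
For $k=n,\ n+1$ and $0\leq s\leq G^{-C}$,
\begin{equation}\label{tail}
\sum_{|N|=k}P(N)e^{sX(N)}\leq\exp(G^Cs).
\end{equation}
\end{lemma}

{\it Proof.} Add and remove the solitons one at a time. For the soliton $(j,m)$ the function $Z_j$ is evaluated at a point with $j$-th coordinate $m-1$, at distance at most $\|N-N^0\|+|t_j(m)-n|+g+1$ from $N^0(t_j(m)-1)$. This proves \eqref{loc}.

By Lemmas \ref{clock} and \ref{pass}, every soliton in $\mathcal T(N)$ satisfies
$$
\pm\Big(y_j(m)+\sum_ic_{ij}N_i^0-\ell_n\Big)\leq G^C-G^{-C}|t_j(m)-n| .
$$
The sequence $\log\tau_k$ is concave, so $\log W(N^0)\leq\log\tau_n+(|N^0|-n)\ell_n$. Therefore \eqref{loc} gives, for $|N|=n,\ n+1$,
$$
\log P(N)\leq G^C\|N-N^0\|^2-G^{-C}\sum_{\mathcal T(N)}|t_j(m)-n| .
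$$
A convex combination with \eqref{gauss} yields $\log P(N)\leq G^C-G^{-C}X(N)$. Summing over $N$ we get \eqref{tail} for one value $s=G^{-C}$. The smaller values follow from Jensen's inequality. \epf

\begin{lemma}\label{ap}
There are constants $\rho_j>0$, $R_j$ and real trigonometric polynomials $f_j$, $f_{ij}$ such that $\bar N_j(n)-\rho_jn$ is bounded and
$$
y_j(m)=R_jm+f_j(m)+O(G^C\delta),\qquad N_i^0(t_j(m))=\frac{\rho_i}{\rho_j}\,m+f_{ij}(m)+O(G^C).
$$
\end{lemma}

{\it Proof.} For a polynomial $f$, each cumulant of $X_f$ of order at least two is a fixed polynomial in finitely many Jacobi parameters with indices near $n$ \cite{BD}. The indicator of $I_j$ can be approximated by polynomials in the Lipschitz norm on $\bigcup I_l$. By \eqref{var}, the law of $N-\bar N(n)$ is therefore a weakly continuous function of the $n$-th shift of $J$, uniformly on the hull of $J$.

Let $p$ be a sufficiently good almost period of $J$. The laws of $N-\bar N(n)$ and $N-\bar N(n+p)$ are then close for all $n$. Both are carried by translates of $\Z^g$. So $\bar N(n+p)-\bar N(n)$ is close to an integer vector $\bp$. This vector does not depend on $n$, because the increments of $\bar N$ are almost periodic. Moreover $|\bp|=p$, and $P(N+\bp)-P(N)$ is uniformly small.

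Require in addition that $p$ be a good almost period of the trigonometric part of $\ell_n$. Such $p$ form a relatively dense set, and so do the components $\bp_j$. Since $\log P$ is uniformly bounded near the points $\bar N(n)$, we get
$$
Z_j(N+\bp)-Z_j(N)={\rm const}+O(\delta)\qquad\text{for }N=N^0(t_j(m)-1),
$$
with a constant independent of $m$. Next, $t_j(m)-1+p$ is a passage time of $(j,m+\bp_j)$. By Lemma \ref{pass}, $t_j(m+\bp_j)=t_j(m)+p+O(G^C)$. Hence, uniformly in $m$,
$$
y_j(m+\bp_j)-y_j(m)={\rm const}+O(G^C\delta),\qquad N_i^0(t_j(m+\bp_j))-N_i^0(t_j(m))=\bp_i+O(G^C).
$$

It remains to apply the following fact to these sequences and to $\bar N_j$. Suppose that for a relatively dense set $\mathcal P$ of shifts $p$ the difference $x(m+p)-x(m)$ is within $\epsilon$ of a constant $c_p$. Then $x$ is within $9\epsilon$ of a linear function plus a trigonometric polynomial.

Indeed, $x(m)/m$ has a limit $R$ as $|m|\to\infty$, and $|c_p-Rp|\leq\epsilon$. So $\tilde x(m)=x(m)-Rm$ is bounded, and the elements of $\mathcal P$ are its $2\epsilon$-almost periods. By Bogolyubov's lemma \cite{Bo}, the set $\mathcal P+\mathcal P-\mathcal P-\mathcal P$ contains a Bohr neighborhood of zero. Take a nonnegative trigonometric polynomial $\chi$ with mean $1$ that is very small outside this neighborhood. An invariant mean over $p$ of $\chi(p)\tilde x(m+p)$ is a trigonometric polynomial in $m$ within $9\epsilon$ of $\tilde x$. \epf

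We now split the trains. Let $\CB\subset\R/\Z$ be the finite set of frequencies of all $f_j$ and $f_{ij}$. For a large integer $s$ choose $K'\leq2^s$ by Dirichlet's theorem so that, with $K=2^sK'$,
$$
\sigma_\beta:={\rm dist}(K\beta,\Z)\to0\quad\text{as }s\to\infty,\qquad\beta\in\CB .
$$
Let $d_0(m),\dots,d_{s-1}(m)$ be the binary digits of $m$ modulo $2^s$. Let $d_s(m)$ be the remainder of $\lfloor m/2^s\rfloor$ modulo $K'$, divided by $K'^2$. The sequence $\xi_m=w\sum_{i=0}^s4^{-i}d_i(m)$ has period $K$ and satisfies
\begin{equation}\label{sep}
|\xi_m-\xi_k|\geq\frac w2\,16^{-v_2(m-k)}\qquad\text{if }K\nmid m-k,
\end{equation}
where $v_2$ is the $2$-adic valuation. For $i\neq j$ put
$$
e_{ij}(k,m)=2\log|\lambda_i+\xi_k-\lambda_j-\xi_m|-c_{ij}=O(Gw),
$$
and let $\bar e_{ij}(m)$ be its mean over $k$. Adding the digits one at a time we write $e_{ij}(\cdot,m)$, up to a constant, as a sum of periodic functions. The $l$-th of them has period $2^{l+1}$ and size $O(Gw4^{-l})$ for $l<s$. The last one has period $K$ and size $O(Gw4^{-s}/K')$. Therefore
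\begin{equation}\label{disc}
\sum_{k_1<k\leq k_2}\left(e_{ij}(k,m)-\bar e_{ij}(m)\right)=O(Gw)\qquad\text{for all }k_1<k_2 .
\end{equation}
Define the corrected phases
\begin{equation}\label{ystar}
y_j^*(m)=R_jm+f_j(m)-\sum_{i\neq j}\bar e_{ij}(m)\Big(\frac{\rho_i}{\rho_j}\,m+f_{ij}(m)\Big).
\end{equation}

The new trains are labelled by $\alpha=(j,r)$, $1\leq r\leq K$, and $\lambda_\alpha=\lambda_j+\xi_r$. To a vector $M=(M_\alpha)\in\Z^{gK}$ we assign
$$
S_j=\bigcup_{r=1}^K\{r+Kl:\ l<M_{j,r}\},\qquad N_j=\sum_rM_{j,r}.
$$
The pairs $k<m$ with $k\notin S_j$, $m\in S_j$ are the boxes of a Young diagram $\pi_j$, and the numbers $m-k$ are its hook lengths. None of them is divisible by $K$. This is the usual parametrization of $K$-cores \cite{GKS}. Put $H_j=\prod(\xi_m-\xi_k)^{-2}$, the product being over the boxes. The product of the hook lengths divides $|\pi_j|!$, so its $2$-adic valuation is at most $|\pi_j|$. By \eqref{sep},
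\begin{equation}\label{hook}
H_j\leq(32/w)^{2|\pi_j|}.
\end{equation}
For $r<r'$ there are $d(d+1)/2$ boxes with residues $r$ and $r'$, where $d=M_{j,r'}-M_{j,r}$. Thus
\begin{equation}\label{quad}
\log H_j=-\sum_{r<r'}(M_{j,r'}-M_{j,r})(M_{j,r'}-M_{j,r}+1)\log|\xi_r-\xi_{r'}| .
\end{equation}
Given sequences $y_j'(m)$, introduce the weight
\begin{equation}\label{model}
W'(M)=\exp\Big(\sum\pm y_j'(m)\Big)\ \prod_jH_j\ \prod_{i<j}\prod_{r,r'}|\lambda_{i,r}-\lambda_{j,r'}|^{2M_{i,r}M_{j,r'}} .
\end{equation}
The sum runs over the solitons added or removed in going from the sets $\{m\leq0\}$ to the sets $S_j$. Let $\tau_n'=\sum_{|M|=n}W'(M)$, let $\E_n'$ be the corresponding expectation, and write $|\pi|=\sum|\pi_j|$.

\begin{lemma}\label{split}
Suppose that $|y_j'-y_j^*|\leq\delta$ for all $j$. Then, uniformly in $n$ and $K$,
$$
\log\frac{\tau_{n+1}'}{\tau_n'}=\ell_n+O(G^Cw),\qquad (\E_{n+1}'-\E_n')\sum_\alpha\lambda_\alpha M_\alpha=b_{n+1}+O(G^Cw).
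$$
Moreover $\E_n'\exp\left(G^{-C}(X(N)+|\pi|)\right)\leq C$.
\end{lemma}

{\it Proof.} Let $M^0$ correspond to the sets $\{m\leq N_j^0\}$, where $N^0=N^0(n)$. Let $\mathcal T$ be the set of solitons added or removed in going from $M^0$ to $M$. By \eqref{disc}, the terms $e_{ij}$ in the last product of \eqref{model} contribute
$$
\pm\sum_{i\neq j}\bar e_{ij}(m)N_i^0+O\left(Gw(g+\#\mathcal T)\right)
$$
to $\log W'$ for each soliton $(j,m)\in\mathcal T$. By Lemma \ref{ap}, the main term here cancels the correction in \eqref{ystar} up to $O(G^Cw)(1+|t_j(m)-n|)$. Hence
\begin{align*}
\log\frac{W'(M)}{W'(M^0)}={}&\sum_{\mathcal T}\pm y_j(m)+c(N)-c(N^0)+\sum_j\log H_j\\
&+O(G^Cw)\Big((\#\mathcal T)^2+\sum_{\mathcal T}|t_j(m)-n|\Big).
\end{align*}

The set $S_j$ is obtained from $\{m\leq N_j\}$ by moving at most $|\pi_j|^{1/2}$ elements $k\leq N_j$ to places $m>N_j$, with $\sum(m-k)=|\pi_j|$. Let $\Theta$ be the sum of $t_j(m)-t_j(k)$ over all these moves and all $j$. By \eqref{hop},
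$$
\sum_{\mathcal T}\pm y_j(m)\leq\sum_{\mathcal T(N)}\pm y_j(m)+|\pi|\log\delta-G^{-C}\Theta .
$$
For each move,
$$
|t_j(k)-n|+|t_j(m)-n|=t_j(m)-t_j(k)+2(t_j(k)-n)_++2(n-t_j(m))_+ .
$$
The last two terms vanish unless the soliton in question belongs to $\mathcal T(N)$. So the error term above is $O(G^Cw)(X(N)+|\pi|+\Theta)$. Comparing with \eqref{loc} and using \eqref{hook} and $\delta=w^4$, we obtain
$$
\frac{W'(M)}{W'(M^0)}\leq\frac{W(N)}{W(N^0)}\,e^{G^CwX(N)}\,w^{|\pi|}.
$$
When $|\pi|=0$ the two ratios agree up to a factor $e^{O(G^CwX(N))}$.

The sum of $|\pi|w^{|\pi|}$ over all $g$-tuples of Young diagrams is $O(gw)$. Also,
$$
\sum_\alpha\lambda_\alpha(M_\alpha-M_\alpha^0)=\sum_j\lambda_j(N_j-N_j^0)+O(w\,\#\mathcal T).
$$
Summing over $|M|=n$ and $|M|=n+1$, we get all three assertions from \eqref{tail} and \eqref{bn}. \epf

To realize the weight \eqref{model} by a theta-function we need a way to estimate $\CE$.

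\begin{lemma}\label{pot}
Let $\nu$ be a signed measure on $E=E_1\cup\dots\cup E_r$ with charges $N$. Suppose that its potential is continuous and oscillates by at most $\epsilon$ on every $E_i$. Then the potentials of $\nu$ and $\nu_N$ differ by at most $r\epsilon$ everywhere.
\end{lemma}

{\it Proof.} The difference $V$ is continuous on the Riemann sphere and harmonic off $E$. It vanishes at infinity and has zero flux around every $E_i$. By the maximum principle it suffices to show that the union of the intervals $V(E_i)$ is connected. Otherwise take an interval $[c_1,c_2]$ inside one of its gaps, and let $\tilde V$ be $V$ truncated at the levels $c_1$, $c_2$. This function is constant near every $E_i$. So $\int|\nabla\tilde V|^2=\int\nabla V\cdot\nabla\tilde V=0$ by Green's formula. This is impossible, since $\tilde V$ is not constant. \epf

{\it Proof} of Theorem \ref{main}. In this proof we let $s\to\infty$. The constants $C'$ and the symbols $O$, $o$ may depend on $J$ and $\delta$, but they are uniform in $K$, $\alpha$ and $n$.

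{\it Step 1. The required phases.} For $\alpha=(j,r)$, the sequence $l\mapsto y_j^*(r+Kl)$ is an affine function plus
\begin{equation}\label{slow}
\sum_{\beta\in\CB,\ \sigma_\beta>0}F_{\alpha\beta}(\sigma_\beta l),\qquad F_{\alpha\beta}(t)={\rm Re}\left(B_{\alpha\beta}e^{2\pi\sqrt{-1}\,t}\right).
\end{equation}
Here $|B_{\alpha\beta}|\leq B$ with $B$ independent of $K$. Averaging \eqref{hop} gives $R_j\leq\log\delta-G^{-C}/\rho_j$. Since $|\bar e_{ij}|\leq CGw$, the slope of the affine function is at most $K\log\delta$.

Substitute the affine parts alone for $y'$ in \eqref{model}. By \eqref{quad}, the logarithm of the resulting weight is a linear form minus the quadratic form
$$
\CE^0(M)=\sum_\alpha\Lambda_\alpha M_\alpha^2+\sum_{\alpha\neq\alpha'}M_\alpha M_{\alpha'}\log\frac1{|\lambda_\alpha-\lambda_{\alpha'}|}.
$$
By \eqref{sep},
$$
\Lambda_\alpha\geq\frac K2\log\frac1\delta-K\log\frac{32}w\geq K,\qquad |\lambda_\alpha-\lambda_{\alpha'}|\geq\frac w2K^{-4}.
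$$

Fix a small $\gamma>0$ with $10\gamma\,\#\CB\leq\delta$, and an integer $Q\geq2$ with $Q\gamma\geq4\pi B$. Let $\psi(t)=\lfloor t+\frac12\rfloor-t$. The increasing function $Q\gamma t+F_{\alpha\beta}(t)$ meets $\gamma\Z$ at $Q$ points modulo $1$, at mutual distances at least $2/(3Q)$. Write these points as $\frac12-\theta_i$. The function $\gamma\lfloor Qt+F_{\alpha\beta}(t)/\gamma\rfloor-Q\gamma t$ has the same jumps and slope as $\gamma\sum\psi(t+\theta_i)$. Since $\psi$ and $F_{\alpha\beta}$ have mean zero, it follows that
\begin{equation}\label{saw}
\Big|F_{\alpha\beta}(t)-\gamma\sum_{i=1}^Q\psi(t+\theta_i)\Big|\leq2\gamma .
\end{equation}

{\it Step 2. The bands.} Fix distinct points $x_i\in(2,3)$, $Q$ of them for each $\beta\in\CB$, such that the numbers $\omega_i={\rm arccosh}(x_i/2)$ satisfy $|2\omega_i-\gamma|\leq\gamma/Q$. They do not depend on $K$. Put $\sigma_i=\sigma_\beta$ for the points attached to $\beta$, and discard those with $\sigma_i=0$. We look for the spectrum in the form
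$$
E=\bigcup_\alpha\left(\lambda_\alpha+e^{-\Lambda_\alpha-\zeta_\alpha}E^\alpha\right),\qquad E^\alpha=[-2,2]\cup\bigcup_i\left[x_i-e^{-L_{\alpha i}},\,x_i+e^{-L_{\alpha i}}\right],
$$
with parameters in the box
\begin{equation}\label{box}
|\zeta_\alpha|\leq1,\qquad \omega_i/2\leq\sigma_iL_{\alpha i}\leq2\omega_i .
\end{equation}
In particular $L_{\alpha i}\to\infty$. We describe a filling of the bands of $E$ by the total charges $M_\alpha$ of the groups and by the charges $k_\alpha=(k_{\alpha i})$ of their short intervals.

Apply Lemma \ref{pot} to the set $E^\alpha$ and to the arcsine measure of each of its intervals. The potential of the arcsine measure of $[-2,2]$ vanishes on $[-2,2]$ and equals $-\omega_i$ at $x_i$. So the energy form of $E^\alpha$ is
$$
o(1)M_\alpha^2-2M_\alpha\,\tilde\omega_\alpha\cdot k_\alpha+k_\alpha\cdot A_\alpha k_\alpha,\qquad \tilde\omega_\alpha=\omega+o(1),\quad A_\alpha={\rm diag}(L_{\alpha i})+O(1).
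$$
The lemma also shows that, for a unit charge on one interval of $E^\alpha$, the potential differs from $-\log|z|$ by $O(1)$ on $|z|\geq4$. By harmonicity the difference is $O(1/|z|)$.

Rescale these measures and use them in Lemma \ref{pot} for the whole set $E$. Their potentials are constant on the bands of their own group. On every other group they are within $O(K^4e^{-K})$ of $-\log|\lambda_\alpha-\lambda_{\alpha'}|$. In the variables $M_\alpha$ and $k_\alpha'=k_\alpha-M_\alpha\sigma$ we obtain
\begin{align}
\CE&=\CE^0(M)+\sum_\alpha k_\alpha'\cdot A_\alpha k_\alpha'+\mathcal D,\label{energy}\\
\mathcal D&=\sum_\alpha\left[(\zeta_\alpha+o(1))M_\alpha^2+2M_\alpha(A_\alpha\sigma-\tilde\omega_\alpha)\cdot k_\alpha'\right]+\mathcal R,\nonumber
\end{align}
where the quadratic form $\mathcal R$ has coefficients $O(K^Ce^{-K})$. Expanding the potentials at infinity shows that the same bound holds for the linear form $\fm-\sum\lambda_\alpha M_\alpha$.

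Let $\hat\rho$ be the vector with $M_{j,r}=\rho_j/K$ and $k'=0$. We require that $\hat\rho$ lie in the kernel of $\mathcal D$. After division by $\rho_j/K$ these conditions take the form
$$
\zeta_\alpha=o(1),\qquad \sigma_iL_{\alpha i}=\omega_i+o(1).
$$
The right-hand sides are continuous on the box \eqref{box}. For large $s$ there is a solution by Brouwer's theorem. For this solution the same equations show that all the coefficients of $\mathcal D$ are $O(K^Ce^{-K})$, and that $A_\alpha\sigma=\omega+o(1)$.

{\it Step 3. Summation over the short intervals.} Omit $\mathcal D$ from \eqref{energy} for the moment. Let $\theta_\alpha\in[0,1]^{\#\{i\}}$ be the vector of the phases in \eqref{saw}. We can choose $\varphi$ in \eqref{theta} so that, up to a constant factor, the summand at $t=0$ is the weight of Step 1 multiplied by
$$
\prod_\alpha e^{-z_\alpha\cdot A_\alpha z_\alpha},\qquad z_\alpha=k_\alpha-M_\alpha\sigma-\theta_\alpha .
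$$
Summation over $k_\alpha$ gives a factor $e^{\Psi_\alpha(M_\alpha)}$. The function $\Psi_\alpha$ is defined for real arguments, and $\Psi_\alpha'=2A_\alpha\sigma\cdot\E z_\alpha$.

Let $z^0$ be the shortest admissible value of $z=z_\alpha$, so that $z_i^0=\psi(\sigma_iM_\alpha+\theta_{\alpha i})$. Since $z_i^2\geq(z_i^0)^2$ for every $i$, the probability of $z$ is at most
\begin{equation}\label{short}
\exp\Big(-\min_iL_{\alpha i}\ (z\cdot z-z^0\cdot z^0)+C'(1+z\cdot z)\Big).
\end{equation}
Hence $|\E z_i|\leq\frac12+o(1)$ for all $i$. Moreover $\E z_i=z_i^0+o(1)$ unless $|z_i^0|>\frac12-\frac1{4Q}$. For each $\beta$ this exception occurs for at most one index. By \eqref{saw}, the derivative $\Psi_\alpha'(l)$ differs from \eqref{slow} by at most $5\gamma\,\#\CB+o(1)$. Since $\sigma_\beta\to0$, the same holds for $\Psi_\alpha(l+1)-\Psi_\alpha(l)$.

So, for large $s$, summation over all the $k_\alpha$ gives a constant multiple of a weight \eqref{model} with $|y'-y^*|\leq\delta$. Lemma \ref{split} applies to it.

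{\it Step 4. The remainder.} On the hyperplane of total charge $n$ put $v=(M,k')-n\hat\rho$. By the choice of the parameters, $\mathcal D(M,k')=\mathcal D(v)$. The box count preceding \eqref{quad} gives $|M_{j,r}-N_j/K|\leq1+\sqrt{2|\pi_j|}$, and $N_j^0(n)-\rho_jn$ is bounded. Therefore
$$
\|v\|^2\leq C'K^2\Big(1+X(N)+|\pi|+\sum_\alpha z_\alpha\cdot z_\alpha\Big).
$$
Given $M$, the vectors $z_\alpha$ are independent, and $\E e^{z_\alpha\cdot z_\alpha}\leq C'$ by \eqref{short}. Together with Lemma \ref{split} and Jensen's inequality this yields
$$
\E\exp\left(\|v\|^2/(C'K^3)\right)\leq C'
$$
for the distribution of Step 3. The coefficients of $\mathcal D$ and of $\fm-\sum\lambda_\alpha M_\alpha$ are exponentially small in $K$. So restoring these terms changes $\log T_n$ and $b_n'$ by $o(1)$, uniformly in $n$. By Lemma \ref{split}, for large $s$,
$$
\Big|\log\frac{T_{n+1}(0)}{T_n(0)}-\ell_n\Big|+|b_n'-b_n|\leq G^C\delta^{1/4}\qquad\text{for all }n\in\Z .
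$$
In view of \eqref{ab} and of the way $\ell_n$ was modified, this proves the theorem. \epf

{\it Proof} of Corollary \ref{pos}. We may assume $\varepsilon\leq1/2$. Let $A=\sup a_n$, and complete the given data by $b_n=(-1)^n\Lambda$ with $\Lambda=4A(2/\varepsilon)^{C_0}$. The spectrum lies within $2A$ of $\{-\Lambda,\Lambda\}$ and meets the neighborhoods of both points. So it is $(2,4A/\Lambda)$-clustered, and Theorem \ref{main} applies. \epf

{\it Proof} of Corollary \ref{lac}. Given $\varepsilon$, take $k$ so large that $G^{-k}\leq(\varepsilon/G)^{C_0}$ for all $G\geq2$, and apply Theorem \ref{main}. \epf

\section{Examples}

\subsection{A lattice with several incommensurate modulations}

Consider the configuration
$$
q_n=cn+\sum_{i=1}^dA_i\cos(2\pi\alpha_in+\phi_i).
$$
Corollary \ref{pos} applies for every $d$, all amplitudes $A_i$ and all frequencies $\alpha_i$, whether Diophantine or Liouville. It gives a real hyperelliptic curve such that $q_n$ is within $\varepsilon$ of a linear function plus the logarithm of a ratio of two values of its theta-function, for all $n$ at once.

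The velocities of the approximating solution are bounded by $\varepsilon^{-C}\exp(\sum|A_i|-c/2)$. This bound does not involve the frequencies. They enter only through the genus, which is less than $2K(1+Q\,\#\CB)$ in the notation of the proof.

\subsection{Lacunary spectra with an irrational gap label}

Let us show that Corollary \ref{lac} is not confined to limit-periodic matrices. The spectrum of the matrix $J'$ constructed above is itself clustered, with parameters $G'=O(K^4)$ and $\delta'=O(e^{-K})$. Here $K$ is as large as we please, so the construction can be repeated.

Fix a large $k_0$. Start with a finite-gap matrix $J_0$ whose spectrum consists of two very short intervals at the ends of $[0,1]$, with irrational harmonic measures. Put $G_0=2$. Construct $J_{k+1}$ from $J_k$ by Theorem \ref{main} with $\varepsilon_k=G_k^{-k-k_0}$. At each step take $K$ so large that $G_{k+1}\geq G_k$ and the hypothesis of the theorem holds at the next step.

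The matrices $J_k$ converge in norm to an almost periodic matrix $J_\infty$. Its entries $a_n$ are bounded away from zero, because the estimates for them are multiplicative. The norm of $J_\infty-J_k$ is $O(G_k^{-k-k_0})$, so the spectrum of $J_\infty$ is lacunary.

The central gap stays open along the segment joining $J_0$ to $J_\infty$. So the integrated density of states in this gap keeps its irrational value. For a limit-periodic matrix this value would be rational.

\begin{thebibliography}{99}

\bibitem{AD} A.~Avila, D.~Damanik, Pure point spectrum is generic, arXiv:2606.12121.

\bibitem{Bo} N.~N.~Bogolyubov, Sur quelques propri\'et\'es arithm\'etiques des presque-p\'eriodes, Ann. Chaire Phys. Math. Kiev {\bf 4} (1939).

\bibitem{BDE} G.~Bonnet, F.~David, B.~Eynard, Breakdown of universality in multi-cut matrix models, J. Phys. A {\bf 33} (2000), 6739--6768.

\bibitem{BD} J.~Breuer, M.~Duits, Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients, J. Amer. Math. Soc. {\bf 30} (2017), 27--66.

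\bibitem{DMN} B.~A.~Dubrovin, V.~B.~Matveev, S.~P.~Novikov, Non-linear equations of Korteweg--de Vries type, finite-zone linear operators, and Abelian varieties, Russian Math. Surveys {\bf 31}:1 (1976), 59--146.

\bibitem{GKS} F.~Garvan, D.~Kim, D.~Stanton, Cranks and $t$-cores, Invent. Math. {\bf 101} (1990), 1--17.

\bibitem{KR} S.~Karlin, Y.~Rinott, Classes of orderings of measures and related correlation inequalities. I, J. Multivariate Anal. {\bf 10} (1980), 467--498.

\bibitem{Kr} I.~M.~Krichever, Algebraic curves and non-linear difference equations, Russian Math. Surveys {\bf 33}:4 (1978), 255--256.

\bibitem{L1} B.~M.~Levitan, Approximation of infinite-zone potentials by finite-zone potentials, Math. USSR-Izv. {\bf 20} (1983), 55--87.

\bibitem{L2} B.~M.~Levitan, On the closure of the set of finite-zone potentials, Math. USSR-Sb. {\bf 51} (1985), 67--89.

\bibitem{MO} V.~A.~Marchenko, I.~V.~Ostrovskii, A characterization of the spectrum of Hill's operator, Math. USSR-Sb. {\bf 26} (1975), 493--554.

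\bibitem{PR} A.~Poltoratski, C.~Remling, Approximation results for reflectionless Jacobi matrices, arXiv:1005.2149.

\bibitem{SY} M.~Sodin, P.~Yuditskii, Almost periodic Jacobi matrices with homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions, J. Geom. Anal. {\bf 7} (1997), 387--435.

\bibitem{Te} G.~Teschl, {\it Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., 2000, Chapters 9 and 13.

\bibitem{Ve} S.~Venakides, The continuum limit of theta functions, Comm. Pure Appl. Math. {\bf 42} (1989), 711--728.

\end{thebibliography}
\end{document}
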